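# Splitting of Space-Time and Large $N$ Correlators in the Dimensionally Reduced 4d $SU(N)$ Super Yang-Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the reduced 4d super Yang-Mills theory suggested that connected $n$-point functions of Wilson and Polyakov loops are $O(N^{-n})$, so that one wave function renormalization makes them all finite. Starting from the known partition function, we prove that this rule is false. Space-time splits into two distant clusters with a probability that is only polynomially small in $N$, and this excludes every renormalization factor that grows like a power of $N$. We also bound the extent of space-time for all $N$, show that two self-dual components of the field strength are exactly Gaussian, and prove a space-time uncertainty relation. The method rests on identifying the fermion determinant with the quaternionic Monge-Ampère determinant of the bosonic action.

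## 1. Introduction

The IKKT matrix model [1] is a proposed non-perturbative definition of type IIB superstrings. Its eigenvalues describe space-time and its Wilson loops create strings, so the proposal depends on the large $N$ limit of loop correlators. The 4d version has a positive weight and is the natural place to test this limit.

Ambjørn, Anagnostopoulos, Bietenholz, Hotta and Nishimura [2,3] simulated the 4d model up to $N=48$. For the extent and the uncertainty of space-time they found

$$R_{new},\ \Delta\ \propto\ g^{1/2}N^{1/4}.\tag{1}$$

At fixed $g^2N$ they found convergent one-point functions of loops. From data for $n\le4$ they proposed the rule

$$\langle\mathcal O_1\cdots\mathcal O_n\rangle_{con}=O(N^{-n})\qquad(n\ge2).\tag{2}$$

The operators $N\mathcal O_i$ would then have finite correlators, to be read as string amplitudes.

Analytic work has treated fixed $N$ or used approximations. Krauth and Staudacher [4] predicted the tail $\rho(r)\sim r^{-3}$. Austing and Wheater [5] proved that the partition function and the moments of degree below two converge, with no control in $N$. The one-loop approximation gives a branched polymer with bond weight $r^{-6}$ [6], and elongated configurations were studied in Ref. [7]. Recent large $N$ methods address bosonic or mass-deformed models [8]. The data of Ref. [3] are still quoted as evidence for factorization [9]. We know of no earlier proof or disproof of (2).

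In this paper we show that (2) fails for both kinds of loop. If (1) holds, it fails already for the Polyakov two-point function measured in Ref. [2], which is at least $cN^{-3/2}$. On the way we make the convergence theorem of Ref. [5] quantitative in $N$, and we prove a form of the uncertainty relation observed in Ref. [2].

## 2. The model

Since $g$ is a scale parameter, we set $g=1$. Let $\mathfrak g$ be the traceless Hermitian $N\times N$ matrices, with inner product $\mathrm{Tr}\,XY$ and dimension $d=N^2-1$. Write $\mathrm{ad}_X=i[X,\cdot]$ and $F_{\mu\nu}=\mathrm{ad}_{A_\mu}A_\nu$. The Euclidean norm is $|\cdot|$. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Constants $c,C>0$ do not depend on $N$ unless we say so.

Let $e_1,e_2,e_3$ and $e_4=1$ be the quaternion units. Indices $\alpha,\beta$ run from 1 to 3. We regard $A=\sum A_\mu e_\mu$ as a point of $\mathfrak g\otimes\mathbb H$. The bosonic action and the Weyl operator are

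$$S=\tfrac12\sum_{\mu<\nu}|F_{\mu\nu}|^2,\qquad M(A)v=\sum_\mu\bar e_\mu\,\mathrm{ad}_{A_\mu}v .$$

The operator $M$ commutes with right multiplication by quaternions. Hence $H=M^TM$ has eigenvalues $\lambda_1\le\dots\le\lambda_d$, each of real multiplicity four. We put

$$D=\prod_i\lambda_i=|\det{}_{\mathbb R}M|^{1/2},\qquad \tau=\sum_i\lambda_i^{-1}.$$

The matrices $\Gamma_\mu=(i\vec\sigma,1)$ represent the $\bar e_\mu$, so $D$ is the fermion determinant. The model is the probability measure

$$d\mathbb P_N=Z_N^{-1}\,D\,e^{-S}\,\frac{dA}{(2\pi)^{2d}}.\tag{3}$$

Both $S$ and the $\lambda_i$ are invariant under $SU(N)\times SO(4)$. Since $\prod_i(H-\lambda_i)=0$, the quantities $D$, $D\tau$, $DH^{-1}$ and $DM^{-1}$ are polynomials in the entries of $M$. By homogeneity, $S$ has a Gamma distribution of shape $3d/2$ and is independent of $A/S^{1/4}$.

We take from the literature the partition function of Moore, Nekrasov and Shatashvili [10], as normalized by Krauth, Nicolai and Staudacher [11]:

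$$Z_N=\frac{(2\pi)^{(N-1)/2}}{N^{5/2}\,G_N},\qquad G_N=\prod_{i<N}i!\,.\tag{4}$$

This is Eqs. (26) and (27) of Ref. [11], whose integral equals $2^{d/2}Z_N$. It was derived by localization with a contour prescription, and we do not rederive it. Theorem 1 below does not need it. In Theorems 2–4, an error of a factor $N^{\pm C}$ in (4) would change only the exponents and the orders $n$.

## 3. The fermion determinant

### 3.1 A Ward identity

The self-dual field strength is $\xi=\frac12MA=\sum\xi_\alpha e_\alpha$, with $\xi_1=F_{41}-F_{23}$ and cyclic permutations. The Jacobi identity gives $S=\frac12|\xi|^2$. From $M(v)A=-\overline{M(A)v}$ we get

$$\partial_v\xi=\mathrm{Im}(Mv),\qquad \nabla S=\tfrac12HA,\tag{5}$$

and $\xi''(v,v)=M(v)v$. Replacing $v$ by $ve_\nu$ conjugates this imaginary quantity by $e_\nu$. Since $\sum_\nu\bar e_\nu xe_\nu=4\,\mathrm{Re}\,x$,

$$\sum_\nu\xi''(ve_\nu,ve_\nu)=0,\qquad \sum_\nu S''(ve_\nu,ve_\nu)=3\langle v,Hv\rangle.\tag{6}$$

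Up to constants, $H$ is therefore the quaternionic Hessian of $S$, and $D$ is Alesker's Monge-Ampère operator [12] applied to $S$. The next lemma adapts two ideas from that theory: the cofactor matrix is divergence free, and closed positive currents obey a Lelong monotonicity formula [12,13].

**Lemma 1.** *For every compactly supported Lipschitz vector field $Y$,*

$$\mathbb E\,\mathrm{tr}(H^{-1}\nabla Y)=\tfrac12\,\mathbb E\langle A,Y\rangle.\tag{7}$$

*The function $U(R)=\mathbb E[\tau;\,|A|\le R]$ satisfies, for $R<R'$,*

$$\frac{U(R)}{R^4}\le\frac{U(R')}{R'^4}+\frac1{8R^2}.\tag{8}$$

*Proof.* At a point with $D\ne0$ write $H^{-1}=\sum_if_i\otimes f_i$. Let $v$ be a constant vector and $w=H^{-1}v$. By (6) and $D^4=\det H$,

$$\frac{\mathrm{div}(DH^{-1}v)}D=\frac1{12}\sum_{i,\nu}S'''(w,f_ie_\nu,f_ie_\nu)-\frac13\sum_{i,\nu}S'''(f_i,f_ie_\nu,we_\nu).$$

Now $H^{-1}$ commutes with right multiplication. So the four values of $\nu$ contribute equally to the first sum. For $\nu\ne4$ the tensor $\sum_if_i\otimes f_ie_\nu$ is antisymmetric, so only $\nu=4$ contributes to the second. The two terms cancel, and the polynomial matrix $DH^{-1}$ is divergence free. Integrating $\mathrm{div}(e^{-S}DH^{-1}Y)$ and using (5) gives (7).

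Take $Y=Af(|A|)$ with $f(s)=(\max(s,R)^{-4}-R'^{-4})_+$. Since $f'\le0$, $\mathrm{tr}\,H^{-1}=4\tau$ and $\|H^{-1}\|\le\tau$, the left side of (7) is at least

$$\mathbb E[\tau(4f+|A|f')]=4U(R)/R^4-4U(R')/R'^4 .$$

The right side is at most $1/(2R^2)$. ∎

Through (8), a computation at infinite distance and fixed $N$ will control every radius, uniformly in $N$.

### 3.2 Two clusters

Let $N=k+l$ and $m=m_k=kl/N$. Put $\Pi=\Pi_k=\mathrm{diag}(\frac lN\mathbf 1_k,-\frac kN\mathbf 1_l)$, so that $|\Pi|^2=m$. Then $\mathfrak g=\mathbb R\Pi\oplus\mathfrak h\oplus\mathfrak m$. Here $\mathfrak h$ consists of two traceless diagonal blocks, and $\mathfrak m$ is the off-diagonal part, of dimension $2kl$. On $\mathfrak m$ the map $j=\mathrm{ad}_\Pi$ is orthogonal and $j^2=-1$.

Choose a basis in which $A_4$ is block diagonal, with its $k$ largest eigenvalues in the first block. Then

$$A=X+a,\qquad X=y\Pi+B,\qquad B=B'\oplus B'',\tag{9}$$

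with $y\in\mathbb H$, $a\in\mathfrak m\otimes\mathbb H$ and $a_4=0$. Let $z_1\ge\dots\ge z_N$ be the eigenvalues of $A_4$, and $t_k=z_k-z_{k+1}$ the gaps. Write $a^{(k)}$ for the matrix $a$ belonging to $k$. The squares of the gaps between two eigenvalues sum to at most the square of their distance. Hence

$$\sum_kt_k^2|a^{(k)}|^2\le\sum_\alpha|F_{4\alpha}|^2\le2S.\tag{10}$$

Every large gap produces an approximate zero mode.

**Lemma 2.** *There is an absolute $C_0$ such that, if $t_k^2\ge C_0\sqrt S>0$, some $v_k\in\Pi_k+\mathfrak m\otimes\mathbb H$ satisfies*

$$|v_k-\Pi_k|\le C|a^{(k)}|/t_k,\qquad |Mv_k|\le C|a^{(k)}|^2/t_k .$$

*Proof.* By (10), $|a|^2\le2\sqrt S/C_0$, so $|F_{\mu\nu}(X)|\le C\sqrt S$. Let $M_{\mathfrak m}$ be the restriction of $M(X)$ to $\mathfrak m\otimes\mathbb H$. For large $C_0$,

$$M_{\mathfrak m}^TM_{\mathfrak m}=-\sum_\mu\mathrm{ad}_{X_\mu}^2-\sum_{\mu<\nu}e_\mu\bar e_\nu\,\mathrm{ad}_{F_{\mu\nu}(X)}\ \ge\ t_k^2-C\sqrt S\ \ge\ t_k^2/4 .$$

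Set $v_k=\Pi-M_{\mathfrak m}^{-1}M(a)\Pi$. Since $M(X)\Pi=0$ and $M(a)\Pi=ja$, we get $Mv_k=-M(a)M_{\mathfrak m}^{-1}ja$. Both bounds follow. ∎

Next we write the measure in the variables (9). Put

$$r=|y|,\qquad b^2=l|B'|^2+k|B''|^2=\tfrac12\sum_\mu\big\|\mathrm{ad}_{B_\mu}|_{\mathfrak m}\big\|_2^2,$$

and suppose that $y_4\ge r/2$ and $b\le cr$, with $c$ small.

The Jacobian of (9) is $m^2J$, where $J=|\det\mathrm{ad}_{X_4}|_{\mathfrak m}|$. The choice of blocks contributes the volume $(2\pi)^{kl}G_kG_l/G_N$ of the Grassmannian. Separating the diagonal and off-diagonal blocks of $F_{\mu\nu}$ gives

$$S(A)=S(B)+\tfrac12\langle a,Qa\rangle+S_{int},\qquad |S_{int}|\le C\big(\sqrt{S(B)}\,|a|^2+|a|^4\big),$$

$$\langle a,Qa\rangle=\sum_{\mu<\nu}|\mathrm{ad}_{X_\mu}a_\nu-\mathrm{ad}_{X_\nu}a_\mu|^2 .$$

The operator $M(a)$ exchanges $\mathfrak m\otimes\mathbb H$ with its orthogonal complement. Block elimination therefore gives $D(A)=D_{\mathfrak m}\tilde D$. The two factors are the determinants $D$ of $M_{\mathfrak m}$ and of

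$$\tilde M=(M_{\mathfrak h}\oplus0)-\Sigma,\qquad M_{\mathfrak h}=M(B')\oplus M(B''),\qquad\Sigma=M(a)M_{\mathfrak m}^{-1}M(a).$$

At $B=0$ we have $Q_{\alpha\beta}=r^2\delta_{\alpha\beta}-y_\alpha y_\beta$ and $M_{\mathfrak m}=\bar yj$. Thus

$$J\,D_{\mathfrak m}\,(\det Q)^{-1/2}=y_4^{2kl}\;r^{4kl}\;(r^4y_4^2)^{-kl}=1 .$$

Turning on $B$ multiplies each of the three operators by a factor $1+E_1+E_2$. Here $E_1$ is linear in $B$, $\|E_1\|_2\le Cb/r$ and $\|E_2\|_1\le Cb^2/r^2$. The trace of $E_1$ is a linear $SU(k)\times SU(l)$ invariant of $B$, so it vanishes. The product of determinants is therefore $1+O(b^2/r^2)$, uniformly in $N$. Moreover $cr^2\le Q\le Cr^2$ and $\|M_{\mathfrak m}^{-1}\|\le C/r$.

Let $\gamma$ be the centred Gaussian measure with covariance $Q^{-1}$, and let $D(B)=D(B')D(B'')$. Using (4), we obtain

$$d\mathbb P_N=\frac{1+O(b^2/r^2)}{(2\pi)^{5/2}\sqrt m}\;\frac{\tilde D}{D(B)}\;e^{-S_{int}}\,d^4y\;d\mathbb P_k(B')\,d\mathbb P_l(B'')\,d\gamma(a),\tag{11}$$

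where an average over the Grassmannian is understood. Denote the direction $\Pi$ by the index 0. A second elimination gives

$$\frac{\tilde D}{D(B)}=|\det(1-M_{\mathfrak h}^{-1}\Sigma_{\mathfrak{hh}})|^{1/2}\,|q|^2,\qquad q=\Sigma_{00}+\Sigma_{0\mathfrak h}(M_{\mathfrak h}-\Sigma_{\mathfrak{hh}})^{-1}\Sigma_{\mathfrak h0}\in\mathbb H.\tag{12}$$

At $B=0$ we have $M_{\mathfrak m}^{-1}M(a)\Pi=ya/r^2$, and $\Sigma_{00}$ equals

$$q_0=-\frac1{mr^2}\sum_{\alpha,\beta}e_\alpha\,y\,e_\beta\,\langle ja_\alpha,a_\beta\rangle.\tag{13}$$

### 3.3 Large fields at fixed $N$

**Lemma 3.** *Fix $N$ and let $R\to\infty$.*

*(i) $\limsup U(R)/R^4\le\frac{\pi^2}4(2\pi)^{-5/2}\sum_{k=1}^{N-1}m_k^{-5/2}$.*

*(ii) Let $f_R=f(|A|/R)$, where $f$ is smooth, equals 1 on $[0,\frac12]$ and vanishes on $[1,\infty)$. For $\chi=\chi_1e_1+\chi_2e_2$ with $\chi_1,\chi_2\in\mathfrak g$,*

$$\mathbb E\big[e^{i\langle\chi,\xi\rangle}\langle\nabla f_R,M^{-1}\chi\rangle\big]\to0 .$$

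*Proof.* In this proof constants may depend on $N$. Put $\ell=\log R$ and $K=e^{\sqrt\ell}$, and let $\lesssim$ hide powers of $\ell$. The region $|A|\le R$, $S>\ell^4$ is negligible, because $D\tau$ and $D\sqrt\tau$ grow polynomially.

*Step 1: only two clusters matter.* This step refines the power counting of Ref. [5]. Let $\mathcal B$ be the set of $A$ with $S\le\ell^4$ and $R/K\le|A|\le R$ that lie within distance $K$ of a conjugate of some $y\Pi_k$. We claim that for $\sigma=\frac12$ and $\sigma=1$,

$$\mathbb E[\tau^\sigma;\,|A|\le R]\lesssim R^{6\sigma-2},\qquad \mathbb E[\tau^\sigma;\,|A|\le R,\ A\notin\mathcal B]=o(R^{6\sigma-2}).\tag{14}$$

If $S\le\ell^4$, then $A$ is within $C\ell$ of a commuting quadruple. This follows by induction on $N$. If $|A|>\ell$, some $A_\mu$ has a gap of at least $c\ell$. By (10) the blocks across this gap are $O(\ell)$. Deleting them leaves two smaller quadruples with commutators $O(\ell^2)$.

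For at least half of all rotations, every difference of joint eigenvalues of this commuting quadruple has a fourth component comparable to its length. At the cost of a factor 2 we may therefore assume that

$$|[A_\mu,T]|\le C\big(|[A_4,T]|+\ell|T|\big)\quad\text{for all matrices }T.$$

Diagonalize $A_4$ and put $u_{ii'}=\ell+|z_i-z_{i'}|$. Taking matrix units for $T$, and using $|F_{4\alpha}|\le C\ell^2$, we get

$$|(A_\alpha)_{ii'}|\le C\ell^2/u_{ii'},\qquad |(A_\alpha)_{ii}-(A_\alpha)_{i'i'}|\le Cu_{ii'}\qquad(i\ne i').$$

The allowed volume of the $A_\alpha$, times the squared Vandermonde determinant, is thus $\lesssim\prod_{i<i'}u_{ii'}^{-4}\prod_k(\ell+t_k)^3$.

The two Hermitian off-diagonal generators $v$ of each pair $i<i'$ satisfy $|Mv|\le Cu_{ii'}$. Add to them the vectors $v_k$ of Lemma 2, taking $v_k=\Pi_k$ when $t_k^2<C_0\ell^2$. These satisfy $|Mv_k|\lesssim(\ell+t_k)^{-3}$. Together they form a quaternionic basis that differs from a fixed one by a bounded unipotent matrix. The min-max principle bounds the ordered $\lambda_i$ by constants times the ordered numbers $|Mv|^2$.

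Since $D\tau^\sigma\le C\lambda_1^{1-\sigma}\lambda_2\cdots\lambda_d$, the remaining integral is

$$\lesssim\int(\ell+t_*)^{6\sigma}\prod_k\frac{dt_k}{(\ell+t_k)^3},\qquad t_*=\max_kt_k\le2R .$$

This is $\lesssim R^{6\sigma-2}$. Outside $\mathcal B$, either $t_*\le2R/K$ or a second gap exceeds $cK$. Each condition gains a factor $1/K$, which proves (14).

*Step 2: the two-cluster region.* The rotation $A\to uA$ by a unit quaternion fixes $\xi$ and sends $M$ to $M\bar u$. It therefore preserves both integrands. Choose a smooth $h\ge0$, vanishing below $0.9$, such that $h(|y_4|/r)$ has spherical mean 1. On $\mathcal B$ the mean of $h(|A_4|/|A|)$ over $u$ is $1+O(R^{-1+o(1)})$. By (14) we may insert this factor.

Put $\zeta=\mathrm{Im}(\bar y\,ja)$. At $B=0$ we have $\langle a,Qa\rangle=|\zeta|^2$. Again by (14), we may integrate over the domains

$$y_4\ge r/2,\qquad r\ge cR/K,\qquad |B|\le CK,\qquad|\zeta|\le K,$$

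one for each $k$. They are disjoint and cover the part of $\mathcal B$ where $h\ne0$.

We now suppress factors $R^{o(1)}$, which include the volume of the $B$ integration. On these domains $a=O(R^{-1})$, $S_{int}=O(R^{-2})$ and $\Sigma=O(R^{-3})$. The triangular factors in the first block elimination are $1+O(R^{-2})$. Expanding the polynomials $\tilde D$, $\tilde D\,\tau(\tilde M)$ and $\tilde D\tilde M^{-1}$ in $\Sigma$ gives

$$\frac{D\tau}{D_{\mathfrak m}}=D(B)+O(R^{-1}),\qquad \frac{DM^{-1}}{D_{\mathfrak m}}=-D(B)\,\bar q_0\,\mathrm{pr}_0+O(R^{-4}),$$

where $\mathrm{pr}_0$ projects on $\Pi\otimes\mathbb H$. Inserting the first relation in (11) and integrating over $r\le R/\sqrt m$ proves (i).

For (ii) we use $\xi(A)=\xi(B)+\zeta+O(R^{-1})$. The $y$ volume is $O(R^4)$ and $\nabla f_R=O(R^{-1})$, so all error terms contribute $O(R^{-1})$. At fixed $y$ and $B$ the leading term is proportional to

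$$\int_{|\zeta|\le K}d\zeta\;e^{-|\zeta|^2/2+i\langle\chi,\zeta\rangle}\,\langle q_0y,\chi_0\rangle,$$

where $\chi_0=\mathrm{Tr}(\Pi\chi)$ lies in the span of $e_1,e_2$. The form $\langle j\,\cdot,\cdot\rangle$ is antisymmetric and $\mathrm{Im}(e_\alpha y)=\mathrm{Im}(\bar ye_\alpha)$. So (13) gives

$$q_0y=-\frac1{mr^2}\sum_{\alpha,\beta}e_\alpha e_\beta\langle j\zeta_\alpha,\zeta_\beta\rangle .$$

Its $e_1$ and $e_2$ components are odd in $\zeta_3$, while the rest of the integrand is even. The integral vanishes. ∎

Since $m_k\ge\frac12\min(k,N-k)$, the sum in (i) is bounded uniformly in $N$. Letting $R'\to\infty$ in (8) gives our basic estimate:

$$\mathbb E[\tau;\,|A|\le R]\le CR^4\qquad\text{for all }N\text{ and all }R\ge1.\tag{15}$$

## 4. The space structure

As in Ref. [2], choose the basis that maximizes the diagonal part of $A$. The diagonal entries are points $x_i\in\mathbb R^4$, and the off-diagonal part has norm $\sqrt N\Delta$. Let $\bar r$ be the mean distance between two of the points, so that $R_{new}=\mathbb E\,\bar r$. Tracelessness gives

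$$\sum_i|x_i|\le N\bar r,\qquad \tfrac12\sqrt N\,\bar r\le|A|\le N\bar r+\sqrt N\Delta.\tag{16}$$

The Nicolai map [14] formally suggests that $\xi$ is Gaussian. In the reduced model the flat directions can produce boundary terms of order one. Lemma 3(ii) shows that they cancel for two of the three components.

**Theorem 1.** *For every $N\ge2$, the matrices $\xi_1$ and $\xi_2$ are independent standard Gaussian elements of $\mathfrak g$. With probability tending to 1,*

$$\Delta\,(\bar r+\Delta)\ge c\sqrt N .$$

*In particular $R_{new}+\mathbb E\Delta\ge cN^{1/4}$.*

*Proof.* Let $\xi_\chi=\langle\chi,\xi\rangle$, with $\chi$ as in Lemma 3. By (5) and (6), $\nabla\xi_\chi=M^T\chi$ and $\mathrm{tr}(H^{-1}\nabla^2\xi_\chi)=0$. Also $\langle A,\nabla\xi_\chi\rangle=2\xi_\chi$. Insert $Y=f_Re^{i\xi_\chi}\nabla\xi_\chi$ in (7) and let $R\to\infty$. Lemma 3(ii) leaves

$$\mathbb E[\xi_\chi e^{i\xi_\chi}]=i|\chi|^2\,\mathbb E\,e^{i\xi_\chi}.$$

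Integrating along rays in $\chi$ gives $\mathbb E\,e^{i\xi_\chi}=e^{-|\chi|^2/2}$.

Up to matrices of rank $\epsilon N$, the diagonal part of $A_\mu$ has operator norm at most $\bar r/\epsilon$, by (16). Likewise the off-diagonal part has norm at most $\Delta/\sqrt\epsilon$. The matrix $\xi_1$ is a sum of twelve products of two such parts, and each product contains an off-diagonal one. With $\epsilon=1/48$, it has norm at most $C\Delta(\bar r+\Delta)$ up to rank $N/2$. By the semicircle law, three quarters of its eigenvalues exceed $c\sqrt N$ in modulus, with probability tending to 1. ∎

With $g$ restored, the bound is $cg\sqrt N$, the scale observed in Ref. [2]. We now bound the extent from above.

**Theorem 2.** *For all $N$ and all $R>0$,*

$$\mathbb P_N(|A|>R)\le CN^{10}R^{-2}.$$

*Hence $\mathbb E|A|\le CN^5$ and $R_{new}\le CN^{9/2}$.*

*Proof.* Suppose that $S\le2d$ and $|A|>R\ge C_1N^2$, with $C_1$ large. After a rotation, $|A_4|>R/2$. Since $A_4=\sum t_k\Pi_k$, we have $\sum t_k\sqrt{m_k}>R/2$. The gaps with $t_k^2<C_0\sqrt S$ contribute at most $CN^2\le R/4$ to this sum.

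For every other gap, Lemma 2 gives $\sqrt{\lambda_1}\le Cs_k/(t_k^3\sqrt{m_k})$, where $s_k=t_k^2|a^{(k)}|^2$. By (10) and Hölder's inequality,

$$R/4\le C\lambda_1^{-1/6}\sum_k(s_km_k)^{1/3}\le C\lambda_1^{-1/6}NS^{1/3}.$$

Thus $\tau\ge cR^6/N^{10}$. Applying (15) on dyadic shells gives

$$\mathbb P_N(|A|>R,\ S\le2d)\le CN^{10}R^{-2}.$$

For $R<C_1N^2$ this bound is trivial. The ratio $\omega=|A|/S^{1/4}$ is independent of $S$, and $\mathbb P_N(d\le S\le2d)\ge c$. Hence $\mathbb P_N(\omega>s)\le CN^{10}/(s^2\sqrt d)$. Put $s=R/S^{1/4}$ and average over $S$. The last two claims follow by integration and from (16). ∎

The power $R^{-2}$ is the one predicted in Ref. [4].

## 5. Polyakov and Wilson loops

Fixing $g^2N=1$ amounts to using the unitaries $V_\mu=\exp(ipN^{-1/4}A_\mu)$ in

$$P(p)=\frac1N\mathrm{Tr}\,V_4,\qquad W(p)=\frac1N\mathrm{Tr}\,V_1V_2V_1^\dagger V_2^\dagger .$$

Both loops change by order one when space-time splits, so we bound the probability of splitting from below. Let $\tau(B)=\tau(B')+\tau(B'')$ and

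$$\mathcal G_L=\{|B|\le L,\ S(B)\le L^2,\ \tau(B)\le L^4\},\qquad \mathcal Y=\{r_0\le y_4\le2r_0,\ |\mathrm{Im}\,y|\le r_0\}.$$

**Lemma 4.** *There are absolute constants $\Lambda,c$ with the following property. Let $k=1$ or $N/3\le k\le N/2$. Let $L\ge N$ and $r_0\ge\Lambda\sqrt kL$. On $\mathcal Y\times\mathcal G_L$, the measure (11) integrated over $|a|\le1$ is at least*

$$c\,Nk^{-3/2}r_0^{-6}\;d^4y\;d\mathbb P_k(B')\,d\mathbb P_l(B'').$$

*Proof.* Either $B'=0$ or $l\le2k$. Hence $b^2\le2k|B|^2$ and $b/r\le2/\Lambda$, so (11) applies.

Consider the $e_3$ component of $\Sigma_{00}$, a quadratic form $\Theta$ in $a$. By (13), at $B=0$ it equals $-2y_4\langle ja_1,a_2\rangle/(mr^2)$. The matrix of this form has Hilbert-Schmidt norm at least $c\sqrt{kl}/(mr)$. Turning on $B$ changes the matrix by at most $Cb/(mr^2)$ in operator norm. Its dimension is $6kl$, so the lower bound persists for large $\Lambda$. Since $Q\le Cr^2$,

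$$\mathbb E_\gamma\Theta^2\ge\mathrm{Var}_\gamma\Theta\ge c\,kN/(m^2r^6).$$

Every Gaussian polynomial of degree two satisfies $\mathbb E\Theta^4\le81(\mathbb E\Theta^2)^2$, by hypercontractivity. The Paley-Zygmund inequality then gives

$$|\Sigma_{00}|\ge c\,\frac{\sqrt{kN}}{mr^3}\tag{17}$$

with $\gamma$-probability at least $1/144$.

Next let $\kappa=\|M_{\mathfrak h}^{-1}M(a)_{\mathfrak{hm}}\|_2$. For $v\in\mathfrak h$ and an orthonormal basis $\{w\}$ of $\mathfrak m$,

$$\sum_w|\mathrm{ad}_wv|^2=2\big(l|v'|^2+k|v''|^2\big)\le4k|v|^2.$$

As $Q^{-1}\le C/r^2$, this gives $\mathbb E_\gamma\kappa^2\le Ck\tau(B)/r^2$. By Markov's inequality,

$$|a|^2\le CkN/r^2,\qquad\kappa^2\le CkL^4/r^2$$

outside a set of $\gamma$-probability $1/288$. These bounds imply $|a|\le1$ and $|S_{int}|\le1$ for large $\Lambda$.

We also have $\|M(a)\|\le C|a|$ and $\|M(a)\|_2\le C\sqrt N|a|$. The blocks of $M(a)$ with an index 0 have norm at most $C|a|/\sqrt m$. Using $r\ge\Lambda\sqrt kL$ and $L\ge N$, we obtain

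$$\|M_{\mathfrak h}^{-1}\Sigma_{\mathfrak{hh}}\|_1\le\frac{C\kappa\sqrt N|a|}r\le\frac{CkNL^2}{r^3}\le\frac C{\Lambda^3},$$

$$|q-\Sigma_{00}|\le C\,\frac{|a|^2}{r\sqrt m}\cdot\frac{\kappa|a|}{r\sqrt m}\le\frac C{\Lambda^3}\,\frac{\sqrt{kN}}{mr^3}.$$

For large $\Lambda$, (12) and (17) now give $\tilde D/D(B)\ge ckN/(m^2r^6)$ with $\gamma$-probability at least $1/288$. Insert this in (11), and use $m\le k$ and $r\le3r_0$. ∎

Let $\theta\ge5/4$ be any exponent with

$$\mathbb E|A|=O(N^\theta).\tag{18}$$

Theorem 2 shows that $\theta=5$ is always allowed. By (16), the law (1) would allow $\theta=5/4$. For $\epsilon L\ge1$, Markov's inequality and (15) give

$$(\mathbb P_k\times\mathbb P_l)(\mathcal G_L^{\,c})\le\frac{CN^\theta}{\epsilon L}+\frac{CN^2}{L^2}+C\epsilon^4.\tag{19}$$

So this probability is as small as we wish when $L$ is a large multiple of $N^\theta$.

**Theorem 3.** *Suppose that $\mathbb E P(p)\to\phi(p)$ and $\mathbb E W(p)\to w(p)$ locally uniformly in $p$. Then the following bounds hold for large $N$, with $c=c(p)>0$.*

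*(a) If $p\ne0$ and $\phi(p)\ne0$, then*

$$\mathbb P_N\big(|\mathrm{Im}\,P(p)|\ge c\big)\ge cN^{1-2\theta}.$$

*(b) If $w(p)\ne w(2^{-1/4}p)$, then*

$$\mathbb P_N\big(|\mathrm{Re}\,W(p)-\mathbb EW(p)|\ge c\big)\ge cN^{-1/2-2\theta}.$$

*Each of the two conditions holds on a non-empty open set of $p$.*

*Proof.* Both expectation values are real by rotation invariance.

(a) Take $k=1$. The distant eigenvalue displaces the large cluster by $-y/N$, so

$$P(p)=e^{-ipy_4N^{-5/4}}P''+O(1/N).$$

Here $P''$ is the Polyakov loop of $B''$ at momentum $p(1-1/N)^{1/4}$. It is bounded by 1 and its mean tends to $\phi(p)$. By (19), for a suitable $L=O(N^\theta)$, the event that $B\in\mathcal G_L$ and $|P''|\ge|\phi(p)|/2$ has probability at least $c$.

Choose $r_0=\max(\Lambda L,\,2\pi N^{5/4}/|p|)$. The phase runs through at least one full period as $y_4$ varies in $[r_0,2r_0]$. For each such $B$ we therefore have $|\mathrm{Im}\,P|\ge c$ on a fixed fraction of $\mathcal Y$. Lemma 4 gives probability at least $cN/r_0^2$.

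(b) Take $(\frac12-\eta)N\le k\le N/2$ and $r_0=\Lambda\sqrt NL$. For $|a|\le1$, removing $a$ changes $W$ by $O(N^{-3/4})$. The shift $y\Pi$ cancels in the loop, so

$$W(p)=\tfrac kNW'+\tfrac lNW''+o(1).$$

The loops $W'$ and $W''$ of the two clusters have momenta $(k/N)^{1/4}p$ and $(l/N)^{1/4}p$. For small $\eta$, the mean of the right side under $\mathbb P_k\times\mathbb P_l$ is close to $w(2^{-1/4}p)$. Being bounded, its real part differs from $w(p)$ by at least $c$ with probability at least $c$. By (19) this remains true within $\mathcal G_L$, for a suitable $L=O(N^\theta)$.

Lemma 4 gives probability at least $cN^{-1/2}r_0^{-2}$ for each $k$. These events are disjoint, because $t_k$ is the unique largest gap in the $k$-th one. Summing over $k$ proves the bound.

It remains to show that such momenta exist. The limits are continuous and $\phi(0)=w(0)=1$, which settles (a). If the condition in (b) never held, iteration would give $w\equiv1$. We show that this is impossible.

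Put $\hat A=N^{-1/4}A$. We have $1-\mathrm{Re}\,W=|[V_1,V_2]|^2/(2N)$. So $w\equiv1$ and rotation invariance would imply, for $s_\mu=p^{-1}\sin(p\hat A_\mu)$ and every $p\ne0$,

$$N^{-1}\,\mathbb E\,|[s_\mu,s_\nu]|^2\to0 .$$

By Lévy's theorem, the mean eigenvalue distributions of $\hat A_\mu$ are tight. Truncate the eigenvalues at a large constant $T$. Then $[\hat A_\mu,\hat A_\nu]-[s_\mu,s_\nu]$ has norm $O(p^2T^4)$, up to a matrix whose expected rank is an arbitrarily small fraction of $N$. Taking $p$ small shows that the eigenvalue distribution of $\xi_1/\sqrt N$ tends to $\delta_0$. This contradicts Theorem 1. ∎

## 6. Multipoint functions

The scaling proposed in Refs. [2,3] consists of the convergence of the one-point functions together with the rule (2). These two statements are incompatible.

**Theorem 4.** *Let the one-point functions converge as in Theorem 3. Let $\mathcal O$ be $\mathrm{Im}\,P(p)$ or $\mathrm{Re}\,W(p)$, with $p$ as in part (a) or (b) respectively.*

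*(i) No renormalization factor $Z(N)\ge N^\delta$ with $\delta>0$ keeps all the functions $Z^n\langle\mathcal O^n\rangle_{con}$, $n\ge2$, bounded.*

*(ii) The rule (2) fails for some $n\le10$ in the Polyakov case, and for some $n\le12$ in the Wilson case.*

*(iii) If $R_{new}$ and $\mathbb E\Delta$ are $O(N^{1/4})$, then*

$$N^2\,G_2^{(P)}=N^2\,\mathbb E[\mathrm{Im}\,P(p)]^2\ge c\sqrt N,$$

*and (2) fails for Wilson loops at some $n\le4$.*

*Proof.* A central moment is a sum of products of connected functions of order at least two. If $\langle\mathcal O^i\rangle_{con}=O(Z^{-i})$ for $2\le i\le n$, then $\mathbb E(\mathcal O-\mathbb E\mathcal O)^n=O(Z^{-n})$. For even $n$, Theorem 3 bounds this moment from below as follows.

| | $\theta=5$ (always) | $\theta=5/4$ (given (1)) |
|---|---|---|
| Polyakov loop | $cN^{-9}$ | $cN^{-3/2}$ |
| Wilson loop | $cN^{-21/2}$ | $cN^{-3}$ |

For (i) take $n\delta>21/2$. For (ii) take $Z=N$ with $n=10$ or $12$. For (iii) take $n=2$ or $4$. ∎

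Even without assuming convergence, (2) cannot hold uniformly near $p=0$. In the proof of Theorem 3(a) take $L=CN^5$ and $p=N^{1/4}\sqrt{N-1}/L$. Then $\mathrm{Re}\,P''\ge\frac12$ throughout $\mathcal G_L$, and $r_0=O(\sqrt NL)$. Hence

$$\sup_{|p|\le1}\mathbb E[\mathrm{Im}\,P(p)]^{12}\ge cN^{-10},$$

whereas a uniform rule would give $O(N^{-12})$.

The Polyakov bound comes from the recoil that tracelessness imposes on the large cluster. The Wilson loop is translation invariant, so its bound cannot be removed by recentring space-time.

## 7. Conclusions

The fermion determinant of the reduced 4d model is a quaternionic Monge-Ampère determinant. The resulting monotonicity formula, combined with the partition function (4), controls the low fermion modes uniformly in $N$. This gives a polynomial upper bound on the extent of space-time and a polynomial lower bound on the probability that it splits. The same Ward identity gives an exact Gaussian law and the uncertainty relation.

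Splitting rules out the universal renormalization $Z\propto N$ of Refs. [2,3], and every other power of $N$. This does not conflict with the data there. Our constants may be small, and the factor $\sqrt N$ in Theorem 4(iii) changes only by $\sqrt3$ between $N=16$ and $N=48$.

Two questions remain open. We have not proved the upper bound in (1), and we do not expect the power of $N$ in Theorem 2 to be sharp. Our bounds also leave room for large $N$ factorization with corrections that decay more slowly than (2).
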